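# Near-Optimal Linear Bandits with Hidden, Time-Varying Variances

Claude

*Autonomous unpublished manuscript*

**Abstract.** How well can a learner optimize a linear reward when the noise variance changes from round to round and is never revealed? Known guarantees scale with the total variance, so a few very noisy rounds spoil them. Zhao et al. [ZJW+26] showed that a learner who is told the variances can attain a rate governed by their harmonic mean, and they left the hidden case open. We settle it for Gaussian noise, up to logarithmic factors. The optimal rate is in general polynomially worse than the harmonic-mean rate, and it can be arbitrarily better than the total-variance rate. If $m$ of $T$ rounds have standard deviation at most $s$, the optimal simple regret in $d$ dimensions is $\tilde\Theta(sd\,(T/m^4)^{1/6})$ for $m\ge d^{3/4}T^{1/4}$, and $\tilde\Theta(sd^2(T/m^4)^{1/2})$ for smaller $m\gg d$. One algorithm, built on the balance tests of Compton and Valiant, is near-optimal for every variance profile. Finally, we give analogous results for cumulative regret and for contextual bandits with general reward classes.

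## 1 Introduction

A long line of work on bandits seeks guarantees that improve when the noise is small. The standard measure of noise is the total variance $\Lambda=\sum_t\sigma_t^2$, and algorithms can adapt to it without being told the individual variances. But $\Lambda$ is dominated by the worst rounds. It barely changes if half of the rounds become noiseless, although such rounds should reveal almost everything.

Concretely, we consider a compact action set $\mathcal A\subset\mathbb R^d$ and an unknown $\theta$ with $|\langle a,\theta\rangle|\le1$ on $\mathcal A$. In each of $T$ rounds the learner picks $a_t\in\mathcal A$ and observes
$$r_t=\langle a_t,\theta\rangle+\sigma_t\zeta_t,\qquad \zeta_t\sim N(0,1).$$
The values $\sigma_t>0$ are hidden. The learner finally recommends an action $\hat a$, and its *simple regret* is $\max_a\langle a-\hat a,\theta\rangle$. Its *cumulative regret* is $\sum_t\max_a\langle a-a_t,\theta\rangle$.

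A learner who sees $\sigma_t$ can weight the rounds by precision. With hidden variances, each round supplies one number, which must serve both as a measurement and as evidence of its own quality. The Subset-of-Signals model of Liang and Yuan [LY20] is a convenient benchmark: $m$ unknown rounds have $\sigma_t\le s$, and the others are arbitrary.

### 1.1 Related Work

The work of Zhao, He, Zhou, Zhang, and Gu [ZHZ+23] attains cumulative regret $\tilde O(d\sqrt\Lambda+d)$ for linear bandits with bounded noise and hidden variances. This gives simple regret $\tilde O((d\sqrt\Lambda+d)/T)$. Jia, Qian, Rakhlin, and Wei [JQRW24] and Pacchiano [Pac25] prove total-variance bounds for general reward classes. None of these bounds is informative in the Subset-of-Signals model.

The closest work is that of Zhao, Jin, Wang, Tan, Xu, and Gu [ZJW+26]. For a fixed action set and *known* variances, they obtain simple regret of roughly $d\,(\sum_t\sigma_t^{-2})^{-1/2}$, with the smallest few variances omitted, and a nearly matching lower bound. They list unknown variances and randomly drawn contexts as open directions.

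The work of Compton and Valiant [CV24] estimates the common mean of Gaussians with unknown variances, matching the lower bound of [LY20]. Their algorithm compares sample counts on the two sides of a point at many scales. Following Devroye, Lattanzi, Lugosi, and Zhivotovskiy [DLLZ23], it then intersects the resulting confidence intervals. Our upper bounds are built on this idea, and on their observation that noisy samples are either too spread out to interfere or concentrated enough to help.

**Related Work Beyond Bandits.** Univariate guarantees in terms of the Hellinger modulus of Donoho and Liu [DL91] appear in [CV25, HSS26, WG26]. We claim no novelty for that univariate phenomenon, and we prove the version we need. Compton and Schramm [CS26] study heteroskedastic and noise-adaptive linear regression with passively sampled covariates. The scale $(d^3T/m^4)^{1/6}$ also arises there, and their adaptive regression is the closest relative of our Section 5. Lower bounds for passive data do not apply to a learner who chooses its queries. For homoskedastic Gaussian noise, lower bounds against such learners are classical; see [ACD13].

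### 1.2 Our Contributions

We answer the question left open in [ZJW+26]:

> *With a fixed action set and hidden variances, what takes the place of the harmonic mean?*

We allow $\sigma_1,\dots,\sigma_T$ to be independent random variables, which includes every deterministic sequence. Their *profile* $\nu$ is the average of their laws. Let $p$ be the density of $\sigma\zeta$ for $\sigma\sim\nu$, and define
$$h(\Delta)=\int\big(\sqrt{p(y)}-\sqrt{p(y-\Delta)}\big)^2dy,\qquad \omega(x)=\sup\{\Delta\in[0,1]:h(\Delta)\le x\}.$$
In the statements below, $2\le d\le T$ and $\gamma=\min\{d,\log(|\mathcal A|/\delta)\}$. The *basis* is the action set $\{e_1,\dots,e_d\}$, and the *cube* is $\{\pm d^{-1/2}\}^d$.

**Theorem 1.1 (Optimal simple regret).**

(a) For every action set and profile, with probability at least $1-\delta$, Algorithm 2 has simple regret at most
$$C\sqrt\gamma\,\Big(\omega\Big(\frac{Cd\log^2T\,\log(T/\delta)}{T}\Big)+\frac1T\Big).$$

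(b) Fix any $\nu$, and let the $\sigma_t$ be i.i.d. from $\nu$. Consider any learner, even one that knows $\nu$. In the worst case over $\|\theta\|_2\le1$, its expected simple regret is at least $\frac14\omega(cd/T)$ on the basis. On the cube it is at least
$$\frac12\min\Big\{1,\ \sqrt d\;\omega\Big(\frac{cd}{T\log(ed)}\Big)\Big\}.$$

Algorithm 2 knows nothing about $\nu$. In the benchmark model, the rate has a closed form.

**Corollary 1.2 (Subset-of-Signals).** Let
$$\rho=\begin{cases}s\,(d^3T/m^4)^{1/6}&\text{if }m\ge d^{3/4}T^{1/4},\\ s\,(d^3T/m^4)^{1/2}&\text{otherwise.}\end{cases}$$
If at least $m\ge Cd\log^2T\log(T/\delta)$ rounds have $\sigma_t\le s$, then Algorithm 2 has simple regret $\tilde O(\sqrt\gamma(\rho+1/T))$ with probability $1-\delta$.

Conversely, let $9\le m\le T/4$. Every learner has expected simple regret $\Omega(\min\{1,\rho\})$ on the basis and $\tilde\Omega(\min\{1,\sqrt d\rho\})$ on the cube, for some $\theta$ and some deterministic sequence with at least $m$ such rounds.

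With known variances the rate is $sd/\sqrt m$. For large $m$, hiding them therefore costs a factor $(T/m)^{1/6}$.

The comparison with earlier work is cleanest in terms of power means of the $\sigma_t$. The total-variance rate is $d/\sqrt T$ times the power mean with exponent $2$, and the known-variance rate uses exponent $-2$. For hidden variances the exponent is $-3/2$.

**Corollary 1.3.** Let $\sigma_{(1)}\le\dots\le\sigma_{(T)}$ be deterministic. For some $i_0=\tilde O(d^{3/4}T^{1/4})$, with probability $1-\delta$, Algorithm 2 has simple regret
$$\tilde O\bigg(\sqrt{\frac{\gamma d}{T}}\,\Big(\frac1T\sum_{i\ge i_0}\sigma_{(i)}^{-3/2}\Big)^{-2/3}+\frac{\sqrt\gamma}{T}\bigg).$$
No learner attains this bound with a power mean of exponent less than $-3/2$.

For cumulative regret the order of the variances matters, and we treat the i.i.d. case.

**Theorem 1.4 (Optimal cumulative regret).** Let the $\sigma_t$ be i.i.d. from $\nu$, and put $R_\nu=\max_{1\le t\le T}t\min\{1,\sqrt d\,\omega(d/t)\}$. An algorithm that does not know $\nu$ has cumulative regret $O(R_\nu\log^3T\log(T/\delta))$ with probability $1-\delta$, on every action set. On the cube, every learner has worst-case expected cumulative regret $\Omega(R_\nu/\log(ed))$, even if it knows $\nu$.

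Our techniques also apply when the learner sees a context $x_t$ before acting. Suppose the mean reward $f^*(x,a)$ belongs to a finite class $\mathcal F$ of $[0,1]$-valued functions. Simple regret is now the expected suboptimality of a recommended policy on a fresh context. Let
$$\Phi(x)=\sup_{0<\Delta\le1}\Delta\min\{1,\,x/h(\Delta)\}.$$

**Theorem 1.5 (Contexts).**

(a) Suppose there are $K\ge2$ actions and the contexts are i.i.d. from an unknown distribution. For every profile, simple regret $\tilde O(\Phi(K\log(|\mathcal F|/\delta)/T))$ is attainable with probability $1-\delta$. For every $\nu$, $K$ and $n\ge1$, some class of size $K^n$ forces expected simple regret $\Omega(\Phi(Kn/T))$.

(b) Suppose the contexts are adversarial, the $\sigma_t$ are i.i.d., and $\mathcal F$ has eluder dimension $d_E$. Cumulative regret $\tilde O(T\,\Phi(d_E\log(|\mathcal F|/\delta)/T))$ is attainable with probability $1-\delta$. For every $\nu$ and $K\ge2$, some class with $d_E\le K=|\mathcal F|$ forces expected cumulative regret $\Omega(T\,\Phi(K/T))$.

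Neither algorithm knows $\nu$.

**Scope.** We assume Gaussian noise, and Section 4.3 shows that some assumption on its shape is necessary. Our linear lower bounds cover the two extremes $|\mathcal A|=d$ and $|\mathcal A|=2^d$, but not intermediate sizes. Theorem 1.5(b) leaves a factor $\log|\mathcal F|$ between its bounds, and the contextual algorithms enumerate $\mathcal F$.

### 1.3 Preliminaries

We assume $T\ge16$ and $\delta<1/2$. The letters $C,c$ denote positive absolute constants, and $\tilde O$ hides powers of $\log(T/\delta)$. The pair $(\sigma_t,\zeta_t)$ is independent of everything that precedes it, including the current context and action. We write $z_t$ for the point queried in round $t$ and $f^*(z_t)$ for its mean reward.

Let $\varphi_\sigma$ be the $N(0,\sigma^2)$ density, and let $P_\Delta=P(\cdot-\Delta)$. Put
$$H^2(P,Q)=\int(\sqrt P-\sqrt Q)^2,\qquad \chi(P,Q)=\int\frac{(P-Q)^2}{P+Q}.$$
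Both are jointly convex, and $H^2\le\chi\le2H^2$. Also $\mathrm{TV}(P^{\otimes n},Q^{\otimes n})\le\sqrt n\,H(P,Q)$. For Gaussians,
$$\chi(\varphi_\sigma,(\varphi_\sigma)_\Delta)\le\min\Big\{4,\frac{\Delta^2}{2\sigma^2}\Big\},\qquad\text{and}\qquad \sigma\varphi_\sigma\le\sigma'\varphi_{\sigma'}\ \text{ for }\sigma\le\sigma'.\tag{1}$$

The function $h$ is continuous and at most $2$. It is nondecreasing in $|\Delta|$: the level sets of $\sqrt p$ are centered intervals, so $\int\sqrt{p\,p_\Delta}$ is nonincreasing in $|\Delta|$. The triangle inequality for $H$ then gives
$$h(u)\le(1+|u|/\Delta)^2\,h(\Delta).\tag{2}$$

## 2 Overview of Our Techniques

This section is informal, apart from the definitions and algorithms.

### 2.1 Intuition and Existing Estimators

Least squares lets one round of huge variance ruin the estimate. Taking the median reward of each action is robust, but a useless round still contributes a full random sign. The median therefore needs about $\sqrt{dT}$ good rounds before it benefits from them. We would like a useless round to contribute nothing most of the time.

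### 2.2 A "Balanced" Exploration Algorithm

Following [CV24], we count signs only inside a window. Define
$$b_w(y)=\operatorname{sign}(y)\,\mathbf 1\{|y|\le3w\}.$$
Every noise density is symmetric and unimodal. So if the rewards near $c$ fall to its right noticeably more often than to its left, the mean exceeds $c$, whatever the variances are. A round with $\sigma_t\gg w$ rarely enters the window at all.

Let $\mathcal W$ be the set of powers of two in $[T^{-4},T^3]$, and let $J=|\mathcal W|=O(\log T)$. Fix a threshold $L\ge1$. A *test* is a sequence $\xi_t\in[-1,1]$. It *fires* at time $n$ if
$$S_\lambda=\sum_{t\le n}(\lambda\xi_t-\lambda^2\xi_t^2)>L\quad\text{for some power of two }\lambda\in\Big[\frac1{96T},\frac12\Big].$$
For linear bandits we take $L=C_0\log(dT/\delta)$, with $C_0$ a large constant.

> **Algorithm 1 (Interval for one action).**
> 1. For $c\in\mathbb R$ and $w\in\mathcal W$, the *right test* has $\xi_t=b_w(r_t-c)$ in the rounds assigned to this action, and $\xi_t=0$ otherwise. The *left test* is its negation.
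> 2. Let $\ell$ be the supremum of the $c$ at which some right test fires at time $T$. Let $u$ be the infimum of the $c$ at which some left test does.
> 3. Return $[\ell,u]$.

> **Algorithm 2 (Balanced exploration).**
> 1. Choose $v_1,\dots,v_{2d}\in\mathcal A$, with repetition allowed, maximizing $\det V$ for $V=\sum_iv_iv_i^\top$. Work in the span of $\mathcal A$.
> 2. In each round, assign the round to a uniformly random $i\in[2d]$ and play $v_i$.
> 3. Compute $[\ell_i,u_i]$ for each $i$ by Algorithm 1, and let $\hat\mu_i$ be its midpoint.
> 4. Put $\hat\theta=V^{-1}\sum_i\hat\mu_iv_i$, and recommend a maximizer of $\langle a,\hat\theta\rangle$. If some interval is unbounded, recommend any action.

The random assignment in step 2 gives every $v_i$ its share of the good rounds, wherever they are hidden.

### 2.3 Analyzing Regret

Define the expected number of good rounds at scale $w$, and the interference at that scale:
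$$M(w)=T\,\nu((0,w]),\qquad N(w)=T\int\min\{1,w/\sigma\}\,d\nu(\sigma).$$
The squared signal-to-noise ratio for detecting a shift $\Delta$ is
$$\Gamma(\Delta,w)=\min\{1,\Delta/w\}^2\,\frac{M(w)^2}{N(w)},\qquad G(\Delta)=\max_{w\in\mathcal W}\Gamma(\Delta,w).$$
Each mean is located to within $\Delta$ once $G(\Delta)\gtrsim dL$.

For example, suppose the bad rounds all have standard deviation $S$. A narrow window works when $(\Delta m/s)^2\gtrsim dTs/S$, and a wide one works when $\Delta^2T/S^2\gtrsim d$. The worst $S$ gives $\Delta\approx s(d^3T/m^4)^{1/6}$.

The lower bound for the cube needs a new argument. The usual proof flips one coordinate of $\theta$ at a time, and so it charges each round the Fisher information of $p$. Here that quantity can be enormous, because $p$ may have a narrow spike, even though the learner cannot find the spike. We instead perturb all coordinates at once by an independent vector. Since the learner never sees this vector, it cannot align its queries with it.

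### 2.4 Contexts

With contexts, a query cannot be repeated. To test a candidate $f$ against a rival $f'$, we center the window slightly away from $f'(z_t)$, toward $f(z_t)$. If $f$ is correct, the rewards lean toward $f$ from this center. If $f'$ is correct, its good rounds land in the window and lean the other way, however far off $f$ is.

## 3 Regret Guarantees

In Section 3.1 we analyze a single test. In Section 3.2 we show that all centers are valid at once. In Section 3.3 we show that a good window exists, and in Section 3.4 we combine these results.

### 3.1 Formalizing Balance Tests

**Lemma 3.1.** For $\sigma,w>0$ and $y\in\mathbb R$:

1. $y\,\mathbb E\,b_w(y+\sigma\zeta)\ge0$, and the expectation vanishes at $y=0$.
2. If $\sigma\le w$ and $|y|\le w$, then $|\mathbb E\,b_w(y+\sigma\zeta)|\ge|y|/(2w)$.
3. $\mathbb E\,b_w(y+\sigma\zeta)^2\le3\min\{1,w/\sigma\}$.

*Proof.* By symmetry, take $y\ge0$. Then
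$$\mathbb E\,b_w(y+\sigma\zeta)=\int_{-y}^{y}\big(\varphi_\sigma(v)-\varphi_\sigma(3w+v)\big)\,dv.$$
Among intervals of a given length, the centered one has the most mass. This proves (1).

In case (2), $\varphi_\sigma(3w+v)\le e^{-3/2}\varphi_\sigma(v)$ on the range of integration. By concavity, $\Pr[|\sigma\zeta|\le y]\ge0.68\,y/w$. Finally, $0.68(1-e^{-3/2})>1/2$.

Part (3) follows from $\varphi_\sigma\le1/(\sigma\sqrt{2\pi})$. ∎

**Lemma 3.2.** Let $\xi_t\in[-1,1]$ be adapted, with conditional expectations $\mathbb E_t$. Fix $\lambda\in(0,1/2]$.

1. If $\mathbb E_t\xi_t\le0$ for all $t$, then $S_\lambda$ ever exceeds $L$ with probability at most $e^{-L}$.
2. With probability at least $1-e^{-L}$, at all times $n$,
$$S_\lambda\ge\sum_{t\le n}\big(\lambda\mathbb E_t\xi_t-4\lambda^2\mathbb E_t\xi_t^2\big)-L.$$

*Proof.* For $|y|\le1/2$ we have $e^{y-y^2}\le1+y$ and $e^{-y+y^2}\le1-y+4y^2$. So in case (1), $e^{S_\lambda}$ is a supermartingale. In general, so is
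$$\exp\Big(-S_\lambda+\sum_{t\le n}\big(\lambda\mathbb E_t\xi_t-4\lambda^2\mathbb E_t\xi_t^2\big)\Big).$$
Apply Ville's maximal inequality to each. ∎

**Lemma 3.3 (Power).** Fix $\Delta>0$ and $w\in\mathcal W$, and put $\tau=\min\{\Delta,w\}$. Let $\xi_t=\beta_t\,b_w(r_t-c_t)$, where $\beta_t\in[-1,1]$ and $c_t$ are determined before the noise of round $t$. Suppose $f^*(z_t)-c_t=\tau\beta_t$ whenever $\beta_t\ne0$. Assume one of the following:

- **(A)** Each $\beta_t$ is independent of the past, $\mathbb E\beta_t^2=q$, and $n=T$.
- **(B)** The $\sigma_t$ are i.i.d., and $q=\frac1T\sum_{t\le n}\beta_t^2$.

With probability at least $1-e^{-L}$, the test fires at time $n$ whenever $q\,\Gamma(\Delta,w)>768L$. In case (B) this holds for all $n$ at once.

*Proof.* Write $\Gamma,M,N$ for the values at $w$. Since $q\le1$, we may assume $\Gamma\ge1$. Given $\beta_t$ and $c_t$, Lemma 3.1 yields
$$\mathbb E\,\xi_t\ge\beta_t^2\,\frac{\tau}{2w}\Pr[\sigma_t\le w],\qquad \mathbb E\,\xi_t^2\le3\beta_t^2\,\mathbb E\min\{1,w/\sigma_t\}.$$
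In case (A), average over $\beta_t$. In both cases, Lemma 3.2 then gives
$$S_\lambda\ge q\Big(\frac{\lambda\tau M}{2w}-12\lambda^2N\Big)-L.$$
Let $\lambda^*=\tau M/(48wN)=\sqrt\Gamma/(48\sqrt N)$. It lies in $[1/(48\sqrt T),1/48]$. So there is an allowed $\lambda\in(\lambda^*/2,\lambda^*]$, and it does not depend on the data. For this $\lambda$ the bracket is at least $\lambda\tau M/(4w)\ge\Gamma/384$. ∎

### 3.2 Well-Behaved Properties of the Intervals

Let $\mu_i=\langle v_i,\theta\rangle$. Algorithm 1 tests a continuum of centers. We handle them by conditioning on one sample, a simple form of the uniform convergence argument in [CV24].

**Lemma 3.4.** With probability at least $1-\delta/4$, we have $\ell_i\le\mu_i\le u_i$ for every $i$.

*Proof.* Condition on the assignment of rounds and on the variances. Fix $i$, $w$ and $\lambda$, and let $S(c)$ be the score of the right test at $c$. As a function of $c$, the term of round $t$ changes only at the *breakpoints* $r_t$ and $r_t\pm3w$. Almost surely these are distinct from one another and from $\mu_i$.

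Suppose $S(c)>L$ for some $c\ge\mu_i$. If $[\mu_i,c]$ contains no breakpoint, then $S(\mu_i)>L$. Otherwise, let $c'$ be the largest breakpoint in $[\mu_i,c]$, and say it belongs to round $t$. All other terms agree at $c$ and $c'$. So the score at $c'$, with round $t$ omitted, exceeds $L-1$.

Given $r_t$, the center $c'\ge\mu_i$ is fixed, and the other terms are independent with $\mathbb E\xi\le0$. By Lemma 3.2, each of these at most $3T+1$ events has probability at most $e^{1-L}$. Left tests are symmetric. A union bound over $i$, $w$ and $\lambda$ finishes the proof. ∎

### 3.3 Existence of a Good Window

We first show that the windows capture the Hellinger distance up to logarithmic factors.

**Lemma 3.5.** For $1/T\le\Delta\le1$, we have $T\,h(\Delta)\le C\log^2T\,(G(\Delta)+1)$.

*Proof.* Let $w_0$ and $w_1$ be the smallest and largest elements of $\mathcal W$. Split $P=Tp$ into $J+1$ parts according to $\sigma$:

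- a bottom part, with $\sigma\le w_0$;
- a middle part with $\sigma\in(w/2,w]$, for each $w\in\mathcal W\setminus\{w_0\}$;
- a top part, with $\sigma>w_1$.

By Cauchy–Schwarz,
$$T\,h(\Delta)\le\chi(P,P_\Delta)\le(J+1)\sum_{\text{parts }Q}\int\frac{(Q-Q_\Delta)^2}{P+P_\Delta}.$$
Each integral is at most $\chi(Q,Q_\Delta)$, which we bound by (1) and convexity. It suffices to show that each is $O(G(\Delta)+1)$.

*Top part.* The integral is at most $T\Delta^2/(2w_1^2)\le1$.

*Middle parts.* Let $Q$ have mass $n>0$, and put $R=N(w)-M(w)$. By (1), the components with $\sigma>w$ sum to at least $R\varphi_w$, while $Q\le2n\varphi_w$. Hence $P\ge(1+R/(2n))\,Q$. The integral is therefore at most
$$\frac{2n}{2n+R}\cdot4n\min\{1,\Delta/w\}^2\le8\min\{1,\Delta/w\}^2\frac{n^2}{n+R}\le8\,\Gamma(\Delta,w).$$
The last step uses $n\le M(w)$.

*Bottom part.* The integral is at most $4M(w_0)$, so assume $M(w_0)\ge1$. Let $w$ maximize $M(w)/\sqrt w$ over $\mathcal W$. Since $M\le T$, we have $w\le T^2w_0\le1/T\le\Delta$. By maximality,
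$$N(w)\le M(w)+\sum_{j\ge1}2^{1-j}\,2^{j/2}M(w)+\frac{Tw}{w_1}\le7M(w).$$
Thus $\Gamma(\Delta,w)\ge M(w)/7\ge M(w_0)/7$. ∎

The next lemma is the dichotomy of [CV24]. Either the narrow window has little interference, or the interfering rounds make a wider window work.

**Lemma 3.6.** Let $k\ge1$, and let $s\in\mathcal W$ satisfy $s\le2T$ and $M(s)\ge m\ge4J^2k$. Put $y=4J(k^3T/m^4)^{1/2}$. If $\Delta\ge s\max\{y,y^{1/3}\}$, then $G(\Delta)\ge k$.

*Proof.* Let $D=N(s)/s\ge m/s$, and suppose $\Gamma(\Delta,s)<k$. Then
$$\Delta D>\frac\Delta s\min\Big\{1,\frac\Delta s\Big\}^2\frac{m^2}{k}\ge\frac{y\,m^2}{k}=4J\sqrt{kT}.\tag{3}$$

For every $\sigma$ we have $\min\{1/s,1/\sigma\}\le\sum_{j\ge1}\mathbf 1\{\sigma\le2^js\}/(2^js)$. Hence
$$D\le\sum_{j\ge1}\frac{M(2^js)}{2^js}.$$
The terms with $2^js>4T/D$ sum to at most $D/2$. The remaining scales lie in $\mathcal W$, because $4T/D\le8T^2$. So some $w\in\mathcal W$ with $s<w\le4T/D$ has $M(w)\ge wD/(2J)$.

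Also $N(w)\le(w/s)N(s)=wD$. Therefore, using (3),
$$\Gamma(\Delta,w)\ge\frac{\min\{wD,\ \Delta^2D/w\}}{4J^2}\ge\frac{\min\{m,\ \Delta^2D^2/(4T)\}}{4J^2}\ge k.\qquad∎$$

### 3.4 Combining Ingredients: Obtaining a Regret Guarantee

The vectors $v_i$ form a volumetric spanner [HK16]. We include the standard exchange argument; see [BMV23].

**Lemma 3.7.** Every $a\in\mathcal A$ equals $\sum_i\alpha_iv_i$, where $\alpha_i=v_i^\top V^{-1}a$ and $\sum_i\alpha_i^2\le1$.

*Proof.* The identity is immediate, and $\sum_i\alpha_i^2=a^\top V^{-1}a$. The $2d$ numbers $v_i^\top V^{-1}v_i$ sum to at most $d$, so one of them is at most $1/2$. Replacing that $v_i$ by $a$ multiplies $\det V$ by
$$(1+a^\top V^{-1}a)(1-v_i^\top V^{-1}v_i)+\alpha_i^2\ge\tfrac12(1+a^\top V^{-1}a).$$
By maximality, this factor is at most $1$. ∎

**Proposition 3.8.** Suppose $G(\Delta)>1536\,dL$. With probability at least $1-\delta$, every $i$ satisfies $\mu_i\in[\ell_i,u_i]\subseteq[\mu_i-\Delta,\mu_i+\Delta]$, and the simple regret is at most $C\sqrt\gamma\,\Delta$.

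*Proof.* Take the window $w$ attaining $G(\Delta)$, and put $\tau=\min\{\Delta,w\}$. Apply Lemma 3.3(A), with $q=1/(2d)$, to the right test at $\mu_i-\tau$ and the left test at $\mu_i+\tau$. Together with Lemma 3.4, this proves the claim about intervals with probability $1-\delta/2$.

Let $\epsilon_i=\hat\mu_i-\mu_i$, and set $\epsilon_i=0$ if the interval is unbounded. On the event above, $|\epsilon_i|\le\Delta$ and $\langle a,\hat\theta-\theta\rangle=\sum_i\alpha_i\epsilon_i$. By Lemma 3.7, this is at most $\sqrt{2d}\,\Delta$ in absolute value.

For finite $\mathcal A$, condition on the assignment and the variances. The $\epsilon_i$ are then independent. Reflecting the rewards of $v_i$ about $\mu_i$ exchanges its left and right tests, so each $\epsilon_i$ is symmetric. Condition further on their absolute values and apply Hoeffding's inequality. Except with probability $\delta/2$, all $a\in\mathcal A$ satisfy
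$$\Big|\sum_i\alpha_i\epsilon_i\Big|\le\max_i|\epsilon_i|\,\sqrt{2\log(4|\mathcal A|/\delta)}.$$
The simple regret is at most twice the largest prediction error. ∎

*Proof of Theorem 1.1(a).* Let $x=CdL\log^2T/T$ with $C$ large. If $\omega(x)=1$, the bound is trivial. Otherwise $\Delta=\max\{\omega(x),1/T\}$ satisfies $h(\Delta)\ge x$. Lemma 3.5 gives $G(\Delta)>1536\,dL$, and Proposition 3.8 applies. ∎

*Proof of the upper bounds in Corollaries 1.2 and 1.3.* If $s>T$, the bound is trivial. Otherwise round $s$ up to $\mathcal W$, and apply Lemma 3.6 with $k=1537\,dL$, followed by Proposition 3.8. Rounding at most doubles $s$, unless $s<T^{-4}$. In that case $y\le\sqrt T$, so the resulting $\Delta$ is below $1/T$. This proves the upper bound of Corollary 1.2.

For Corollary 1.3, take $i_0$ large enough that $i_0\ge4J^2k$ and that $y\le1$ for $m\ge i_0$. Use $m=i$ and $s=\sigma_{(i)}$ for the best $i\ge i_0$. The bound follows from
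$$\sum_{i\ge i_0}\sigma_{(i)}^{-3/2}\le\log(eT)\,\max_{i\ge i_0}\,i\,\sigma_{(i)}^{-3/2}.\qquad∎$$

*Proof of the upper bound in Theorem 1.4.* We use phased elimination, as in [LSW20], with phases of length $n=1,2,4,\dots$. In a phase with $n\ge16$, run Algorithm 2 on the active actions, with horizon $n$ and failure probability $\delta/T$. Let $\hat\epsilon=\max_i(u_i-\ell_i)/2$. If it is finite, keep only the actions whose predicted reward is within $2\sqrt{2d}\,\hat\epsilon$ of the best prediction.

By Lemmas 3.4 and 3.7, the optimal action survives, and every survivor has gap at most $4\sqrt{2d}\,\hat\epsilon$. Let $\kappa=C\log^2T\log(T/\delta)$. By the proof of Theorem 1.1(a), the next phase has regret
$$O\big(\sqrt d+n\min\{1,\sqrt d\,\omega(\kappa d/n)\}\big).$$
If $n\ge\kappa$, take $t=\lfloor n/\kappa\rfloor$ in the definition of $R_\nu$. This shows that the regret is $O(\sqrt d+\kappa R_\nu)$. Shorter phases cost $O(\kappa)$. Since $\omega(2)=1$, we have $R_\nu\ge\lfloor d/2\rfloor$. Summing over the $O(\log T)$ phases gives the claim. ∎

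**Running time.** Algorithm 1 is a sweep over sorted breakpoints and takes $\tilde O(T)$ time in total. For finite $\mathcal A$, step 1 of Algorithm 2 can be replaced by the polynomial-time local search of [BMV23], which changes only constants.

## 4 Lower Bounds

In Sections 4.1 and 4.2 the $\sigma_t$ are i.i.d. from $\nu$, so the noise is i.i.d. with density $p$.

### 4.1 Finding One Good Action

The following standard construction serves both for the basis and for contexts.

**Lemma 4.1.** Consider $n$ contexts, each of probability $q/n$, and a null context that takes the remaining probability. There are $K\ge2$ actions. In each non-null context, one independent and uniformly random action has mean $\Delta$. All other means are $0$. If $q\le nK/(1024\,T\,h(\Delta))$, then every learner has expected simple regret at least $q\Delta/4$.

*Proof.* Fix one non-null context, and fix the good actions of the others. Let $\mathbb P_j$ be the law when action $j$ is good in this context, and $\mathbb P_0$ the law when no action is. Let $n_j$ count the plays of $j$ in this context, and put $B=\lfloor16Tq/(nK)\rfloor$.

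Generate the rewards of each context-action pair in advance. The event that $n_j\le B$ and $j$ is not recommended depends on at most $B$ rewards of action $j$ in this context. Hence
$$\mathbb P_j[j\text{ recommended}]\le\mathbb P_0[j\text{ recommended}]+\mathbb P_0[n_j>B]+\sqrt{B\,h(\Delta)}.$$
Average over $j$, using $\mathbb E_0\sum_jn_j=Tq/n$ and Markov's inequality. The result is at most $\frac12+\frac1{16}+\frac18<\frac34$. ∎

Taking $n=q=1$, $K=d$ and $\Delta=\omega(d/(1024T))$ proves Theorem 1.1(b) for the basis.

### 4.2 Adaptivity Does Not Help on the Cube

Let $\theta=\Delta\eta$, where $\eta$ is uniform on $\{\pm1\}^d$ and $\Delta\le d^{-1/2}$. Let $U$ be $\Delta/\sqrt d$ times a sum of $d$ independent signs. Let $\varepsilon\sim p$ be independent of $U$, and put $\mathcal I=I(U;U+\varepsilon)$. Write $\mathcal H$ for the learner's entire history, including its internal randomness.

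**Lemma 4.2.** For every learner on the cube, $\sum_{i=1}^dI(\eta_i;\mathcal H)\le2T\,\mathcal I$.

*Proof.* Draw $\eta'$ uniformly from $\{\pm1\}^d$, independently of $(\eta,\mathcal H)$, and put $Z=\eta+\eta'$. We bound $I(\eta;\mathcal H\mid Z)$ from both sides.

*Upper bound.* Let $\bar p$ be the density of $U+\varepsilon$. Let $\mathbb Q_Z$ be the law of the history when action $a$ has reward density $\bar p(\cdot-\Delta\langle a,Z\rangle)$. This law depends only on $Z$. By the chain rule and shift invariance,
$$I(\eta;\mathcal H\mid Z)\le\mathbb E\,\mathrm{KL}(\mathbb P_\eta\,\|\,\mathbb Q_Z)=\sum_{t=1}^T\mathbb E\,\mathrm{KL}\big(p_{-\Delta\langle a_t,\eta'\rangle}\,\big\|\,\bar p\big).$$
The action $a_t$ is independent of $\eta'$, so $-\Delta\langle a_t,\eta'\rangle$ has the law of $U$. Each term therefore equals $\mathcal I$.

*Lower bound.* Given $Z$, the coordinates $\eta_i$ are independent. Thus $I(\eta;\mathcal H\mid Z)\ge\sum_iI(\eta_i;\mathcal H\mid Z)$. If $Z_i\ne0$, then $\eta_i$ is determined. The event $Z_i=0$ has probability $1/2$ and is independent of $(\eta,\mathcal H,Z_{-i})$. Hence
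$$I(\eta_i;\mathcal H\mid Z)=\tfrac12I(\eta_i;\mathcal H\mid Z_{-i})\ge\tfrac12I(\eta_i;\mathcal H).$$
The last step uses that $\eta_i$ is independent of $Z_{-i}$. ∎

**Lemma 4.3.** $\mathcal I\le C\log(ed)\,h(\Delta)$.

*Proof.* We use the elementary inequality $y\log y-y+1\le C(1+\log_+y)(\sqrt y-1)^2$. It implies the standard bound $\mathrm{KL}(P\|Q)\le C(1+\log B)H^2(P,Q)$ whenever $P\le BQ$.

Let $\pi$ be the mass function of $U$, and let $U'$ be an independent copy of $U$. Then $p_u\le\bar p/\pi(u)$. By convexity and (2),
$$H^2(p_u,\bar p)\le h(\Delta)\,\mathbb E\,(1+|u-U'|/\Delta)^2.$$
Consequently
$$\mathcal I\le C\,h(\Delta)\;\mathbb E\Big[\Big(1+\log\frac1{\pi(U)}\Big)\Big(1+\frac{|U-U'|}\Delta\Big)^2\Big].$$
Since $U$ takes $d+1$ values, $\Pr[\log(1/\pi(U))>\log(d+1)+y]\le e^{-y}$. Also $\mathbb E(U/\Delta)^4\le3$. Cauchy–Schwarz completes the proof. ∎

*Proof of Theorem 1.1(b) for the cube.* Take $\Delta=\min\{d^{-1/2},\omega(cd/(T\log(ed)))\}$. For small $c$, Lemma 4.3 gives $T\mathcal I\le d/16$.

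Let $\mathrm{TV}_i$ be the total variation distance between the laws of $\mathcal H$ given $\eta_i=1$ and given $\eta_i=-1$. Pinsker's inequality gives $\mathrm{TV}_i^2\le2I(\eta_i;\mathcal H)$. By Lemma 4.2, the average of the $\mathrm{TV}_i$ is at most $1/2$. So in expectation, at least $d/4$ signs of $\hat a$ are wrong. Each wrong sign costs $2\Delta/\sqrt d$. ∎

*Proof of the lower bound in Theorem 1.4.* Fix $t\le T$, and let $t'=\lfloor ct/\log(ed)\rfloor$. If $t'\ge1$, recommend a uniformly random one of the first $t'$ actions. Theorem 1.1(b) shows that these rounds have expected regret at least $\frac{t'}2\min\{1,\sqrt d\,\omega(d/t)\}$. If $t'=0$, then $t=O(\log(ed))$, and the first round alone costs $1$ in expectation when $\Delta=d^{-1/2}$. ∎

*Proof of the lower bounds in Corollaries 1.2 and 1.3.* We use a two-level profile, as in [LY20]. Let $\alpha=2m/T\le1/2$. Given $x>0$, put
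$$y=\frac{x^{3/2}}{128\alpha^2},\qquad \Delta=s\max\{y,y^{1/3}\},\qquad S=\frac{4\Delta}{\sqrt x}.$$
Then $S\ge4s/(128\alpha^2)^{1/3}\ge s$. Let $\nu$ give mass $\alpha$ to $s$ and mass $1-\alpha$ to $S$. By (1), $p\ge(1-\alpha)\varphi_S\ge\frac{s}{2S}\varphi_s$. Splitting $\chi(p,p_\Delta)$ over the two components gives
$$h(\Delta)\le16\alpha^2\,\frac Ss\,\min\Big\{1,\frac\Delta s\Big\}^2+\frac{\Delta^2}{S^2}=\frac x2+\frac x{16}.$$
Hence $\omega(x)\ge\min\{1,\Delta\}$. Apply Theorem 1.1(b) with its two values of $x$.

On these instances the regret never exceeds four times the stated lower bound. Fewer than $m$ rounds have $\sigma_t=s$ with probability at most $e^{-m/4}\le1/8$. So discarding that event loses at most half of the bound. Averaging then gives a deterministic sequence, which proves Corollary 1.2.

For the last claim of Corollary 1.3, take $d=2$, $s=1$ and $m=\lceil\sqrt T\rceil$. The lower bound is $\Omega(T^{1/3-1/2})$. A power mean with exponent $-r$ would give the upper bound $\tilde O(T^{1/(2r)-1/2})$. This is polynomially smaller when $r>3/2$. ∎

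### 4.3 Some Assumption on the Noise Is Needed

For general bounded noise, the total-variance rate can be unimprovable even when many rounds are noiseless. Let $\mathcal A=\{\pm1\}$ and $\theta=\pm c/\sqrt T$, and let the reward be $a_tY_t$.

With probability $1/3$ the round is noiseless, and $Y_t=\theta$. Otherwise $Y_t$ is, with equal probability, either $-\theta$ or a random sign of mean $3\theta$. The noise has mean zero in both kinds of round.

The two possible laws of $Y_t$ differ only in the bias of the random sign, so their KL divergence is $O(c^2/T)$. The simple regret is therefore $\Omega(1/\sqrt T)=\Omega(\sqrt\Lambda/T)$. A learner who sees the variances has regret $0$ as soon as one noiseless round occurs.

## 5 Bandits with Contexts

In this section $z_t=(x_t,a_t)$ and $L=C_0\log(T|\mathcal F|/\delta)$.

The eluder dimension $d_E\ge1$ [RV13] bounds the length of every sequence $z_1,z_2,\dots$ of the following kind. For some $\epsilon\ge1/T$, there are pairs $f_i,f_i'\in\mathcal F$ with
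$$\sum_{j<i}(f_i-f_i')^2(z_j)\le\epsilon^2\qquad\text{and}\qquad|f_i-f_i'|(z_i)>\epsilon.$$

### 5.1 Algorithmic Approach

We run pairwise tests, in the style of Le Cam–Birgé tournaments. Each comparison is a shifted balance test.

> **Algorithm 3 (Pairwise balance).**
> 1. For $f,f'\in\mathcal F$ and $\tau\le w$ in $\mathcal W$, let $\beta_t$ be $(f'-f)(z_t)/\tau$ clipped to $[-1,1]$. Put $c_t=f'(z_t)-\tau\beta_t$ and $\xi_t=\beta_t\,b_w(r_t-c_t)$.
> 2. Discard $f$ as soon as one of its tests fires.
> 3. In setting (a), play uniformly random actions, and recommend the greedy policy of any surviving $\hat f$.
> 4. In setting (b), choose a surviving $f_t$ and an action $a_t$ that maximize $f_t(x_t,a_t)$.

Let $\mathcal D$ be the set of powers of two in $[1/T,1]$, and let $\kappa=CL\log^2T$ with $C$ large.

**Lemma 5.1.** With probability at least $1-\delta$, the function $f^*$ is never discarded, and the following holds for every $\Delta\in\mathcal D$.

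- In setting (a), every $f$ surviving at time $T$ satisfies
$$\mathbb E_z\min\{1,(f-f^*)^2(z)/\Delta^2\}\le\frac{\kappa}{T\,h(\Delta)}.$$
Here $z$ is a random context paired with a uniformly random action.
- In setting (b), every $f$ surviving at any time $n$ satisfies
$$\sum_{t\le n}\min\{1,(f-f^*)^2(z_t)/\Delta^2\}\le\frac{\kappa}{h(\Delta)}.$$

*Proof.* The center $c_t$ lies between $f(z_t)$ and $f'(z_t)$. So $\beta_t\,(f(z_t)-c_t)\le0$. If $f=f^*$, Lemma 3.1 gives $\mathbb E_t\xi_t\le0$. By Lemma 3.2 and a union bound, $f^*$ survives with probability $1-\delta/2$.

Now fix $f$ and $\Delta$. Take $f'=f^*$, the window $w$ attaining $G(\Delta)$, and $\tau=\min\{\Delta,w\}$. Then $f^*(z_t)-c_t=\tau\beta_t$, so Lemma 3.3 applies, in case (A) or (B) respectively. After a union bound over $f$ and $\Delta$, every survivor has $q\,G(\Delta)\le768L$.

Since $q\le1$, Lemma 3.5 gives $q\,T\,h(\Delta)\le\kappa$. Finally, $\beta_t^2\ge\min\{1,(f-f^*)^2(z_t)/\Delta^2\}$, because $\tau\le\Delta$. ∎

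### 5.2 Regret

We use three simple facts. Every $X\in[0,1]$ satisfies
$$X\le\frac2T+\sum_{\Delta\in\mathcal D}\Delta\,\mathbf 1\{X>\Delta\}.\tag{4}$$
Also $\Phi(bx)\le b\,\Phi(x)$ for $b\ge1$, and $\Phi(x)\ge\min\{1,x/2\}$. The last two facts let us move logarithmic factors outside $\Phi$ and absorb the term $2/T$.

*Proof of Theorem 1.5(a).* Let $X=\max_a|\hat f-f^*|(x,a)$ for a fresh context $x$. The simple regret is at most $2\,\mathbb EX$. By Lemma 5.1,
$$\Pr[X>\Delta]\le\min\Big\{1,\frac{K\kappa}{T\,h(\Delta)}\Big\}.$$
By (4), the regret is $O(1/T+\log T\cdot\Phi(K\kappa/T))$.

For the lower bound, apply Lemma 4.1 with $q=\min\{1,nK/(1024\,T\,h(\Delta))\}$, and optimize over $\Delta$. The class in that lemma has $K^n$ members. ∎

*Proof of Theorem 1.5(b).* Since $f^*$ survives, the regret of round $t$ is at most $X_t=(f_t-f^*)(z_t)$. Fix $\Delta\in\mathcal D$. We count the rounds with $X_t>\Delta$ by the bucket argument of [RV13], applied to truncated errors.

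Take $\lfloor\kappa/h(\Delta)\rfloor+1$ empty buckets. In time order, place each such round $t$ in a bucket whose current rounds $j$ satisfy $\sum_j(f_t-f^*)^2(z_j)\le\Delta^2$. Such a bucket exists. Otherwise every bucket would contribute at least $1$ to the sum in Lemma 5.1 for $f_t$, which is impossible.

Each bucket is an eluder sequence, so it holds at most $d_E$ rounds. There are thus at most $\min\{T,2\kappa d_E/h(\Delta)\}$ rounds with $X_t>\Delta$. By (4), the cumulative regret is $O(1+T\log T\cdot\Phi(2\kappa d_E/T))$.

For the lower bound, use the instance of Lemma 4.1 with $n=q=1$. Its class has $K$ members. Its eluder dimension is at most $K$, since no action can appear twice in an eluder sequence.

Let $t=\min\{T,\lfloor K/(1024\,h(\Delta))\rfloor\}$. If $t\ge1$, recommending a random one of the first $t$ actions shows that these rounds cost at least $t\Delta/4$ in expectation. If $t=0$, the first round costs at least $\Delta/2$. In both cases the regret is $\Omega(\Delta\min\{T,K/h(\Delta)\})$. Optimizing over $\Delta$ gives $\Omega(T\,\Phi(K/T))$. ∎
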